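\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Decay, scattering and stability of large solutions to the Vlasov--Klein--Gordon system in three space-time dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long time behavior of the relativistic Vlasov--Klein--Gordon system near vacuum in two space dimensions. For smooth compactly supported data, we prove that a field of arbitrary size and a sufficiently small distribution function generate a global solution which decays at the linear rates. This follows from a theorem with no smallness assumption: every solution whose field decays at the linear rate is stable and has explicit asymptotics. Such solutions exist with arbitrarily large asymptotic density. The field scatters to a free wave. The distribution function, followed along free trajectories, in general does not converge, and approaches a time-periodic limit instead. The proof uses canonical variables on a foliation by hyperboloids.
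\end{abstract}

\tableofcontents

\section{Introduction}

We consider the Cauchy problem for the relativistic Vlasov--Klein--Gordon system
\begin{equation}\label{VKG}
\left\{
\begin{aligned}
&\del_tf+\hat v\cdot\del_xf-\del_x\phi\cdot\del_vf=0,\\
&\Box\phi+\phi=-\rho,\qquad \rho=\int f\,dv,\\
&(f,\phi,\del_t\phi)|_{t=t_0}=(f_0,\phi_0,\phi_1).
\end{aligned}
\right.
\end{equation}
Here $x,v\in\R^d$, $\Box=\del_t^2-\Delta$, $v^0=\sqrt{1+|v|^2}$ and $\hat v=v/v^0$. The system describes a collisionless gas coupled to a massive scalar field. This article concerns the case $d=2$.

Kunzinger, Rein, Steinbauer and Teschl \cite{KRST1,KRST2} introduced \eqref{VKG} for $d=3$, and constructed global weak solutions and local classical solutions. The usual small data arguments of kinetic theory \cite{BD,GS} do not carry over, because a massive field has no improved decay inside the light cone. Ha and Lee \cite{HL} obtained global small solutions after adding a damping term. For the undamped system, Nguyen \cite{Ng} treated small solutions for $d=3$. Lee \cite{Le} treated $d\ge4$ by the vector field method on hyperboloids, in the form developed for transport equations in \cite{FJS}. If the term $\del_t^2\phi$ is dropped, one obtains a screened Vlasov--Poisson system. For its nonrelativistic version, Iacobelli, Rossi and Widmayer \cite{IRW} proved small data scattering when $d\ge2$. To our knowledge, decay and scattering for \eqref{VKG} have remained open for $d=2$, even for small data.

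This dimension is critical for both equations. The expected rates are $|\del^\alpha\phi|\sim t^{-1}$ and $\rho\sim t^{-2}$. Thus the force is not integrable in time, and neither is the norm $\|\rho\|_{L^2}\sim t^{-1}$ of the source. Moreover, the Vlasov equation is not Lorentz covariant, and commuting it with a boost produces the coefficient $t\,\del\phi$, which does not decay at all.

Our main result (Section \ref{sec:main}) solves the two-dimensional problem for smooth compactly supported data, and it is not restricted to small solutions. We show that the solutions whose field decays like $t^{-1}$ form an open set, and we compute their asymptotics. This set contains every free field with $f=0$. For the Vlasov--Maxwell system with $d=3$, a result for a large field and a small distribution function is due to Bigorgne \cite{Bi}.

Like \cite{Kl,Ho,Ma,Le}, we work on the hyperboloids $s=\sqrt{t^2-|x|^2}=\text{const}$. The proof rests on three observations.

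First, we describe the particles by the position $y=x/s$ and its \emph{canonical} momentum $\eta$, which depends on the field. In these variables the nondecaying coefficient disappears. The remaining force is $s^{-1}$ times an oscillating function, and $dy/ds=O(s^{-2})$.

Second, the continuity equation shows that the rescaled density varies very slowly in $s$. With the multiplier $\del_s$, one integration by parts in the spirit of normal forms \cite{Sh} gains a factor $s^{-1}$ in the energy estimate. It costs one derivative along the hyperboloid, which the tangential part of the energy absorbs.

Third, the resulting inequalities are scale invariant at top order, and allow a growth $s^\nu$ with $\nu$ large for large solutions. We arrange the estimates so that $\nu$ does not depend on the number of derivatives. Giving up two derivatives gains one power of $s$, so finitely many such steps give uniform bounds.

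Section \ref{sec:pre} contains the change of variables and the basic estimates. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. The local theory is recalled in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

From now on $d=2$. The indices $a,b,c$ take the values $1,2$, and repeated indices are summed. We take $t_0\ge2$ and data in $C_c^\infty$ supported in $\{|x|\le t_0-1\}$. The solution is then supported in the cone
$$\Lambda=\{|x|\le t-1\}.$$
All solutions in this article are $C^\infty$, and are compactly supported on bounded time intervals. The sign of $f$ plays no role.

Let $\Omega_a=x^a\del_t+t\del_{x^a}$. We write $Z^I$ for a product of $|I|$ fields taken from $\{\del_t,\del_{x^a},\Omega_a\}$. These commute with $\Box$. In $\{t>|x|\}$ we use the coordinates
$$s=\sqrt{t^2-|x|^2},\qquad y=x/s\in\R^2,\qquad\text{and we set}\quad\gamma=\sqrt{1+|y|^2}=t/s .$$
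The level sets of $s$ are denoted by $\cH_s$. Since $s^2\ge2t-1$ in $\Lambda$, each set $\Lambda\cap\{s\le T\}$ is compact. The Minkowski metric is $-ds^2+s^2g$, where $g$ is the hyperbolic metric, with $g^{ab}=\delta^{ab}+y^ay^b$. We have
\begin{equation}\label{fields}
\Omega_a=\gamma\del_{y^a},\qquad \del_t=\gamma\del_s-\frac{\gamma}{s}\,y\cdot\del_y,\qquad
\del_{x^a}=-y^a\del_s+\frac1s\,g^{ab}\del_{y^b},\qquad \Box=\del_s^2+\frac2s\del_s+\frac{L}{s^2},
\end{equation}
where $L=-\Delta_g\ge0$.

For functions of $y$, the symbols $\nabla$, $\dv$, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $g$ and to the $L^2$ space of its volume form. For functions of $(y,\eta)\in\R^4$, $\|\cdot\|_k$ is the Euclidean $H^k$ norm. For even $k$ we put $P_k=(1+L)^{k/2}$, a differential operator in $y$ of order $k$. If $u\in C_c^\infty(\R^2)$ and $\cB$ is a ball, then $\|u\|+\|\nabla u\|\le2\|(1+L)u\|$, and interior elliptic regularity gives
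\begin{equation}\label{elliptic}
\|u\|_{H^k(\cB)}\le C\|P_ku\|,\qquad \|u\|_{H^{k+1}(\cB)}\le C\big(\|P_ku\|+\|\nabla P_ku\|\big).
\end{equation}

\subsection{Canonical variables}

Define
\begin{equation}\label{variables}
\psi=s\phi,\qquad\Psi=\gamma\psi,\qquad \pi=s\Big(v-v^0\frac y\gamma\Big),\qquad \eta=\pi-\psi\frac y\gamma,\qquad F(s,y,\eta)=f(t,x,v).
\end{equation}
Regard
$$m=\big(1+s^{-2}g^{ab}\pi_a\pi_b\big)^{1/2},\qquad \pi=\eta+\psi(s,y)\,y/\gamma,$$
as a function of $(s,y,\eta)$, and put $U=s^2\del_\eta m$, $V=s^2\del_ym$. Explicitly,
$$U^a=\frac{g^{ab}\pi_b}{m},\qquad V_c=\frac{(\del_{y^c}g^{ab})\pi_a\pi_b}{2m}+U^a\,\del_{y^c}\Big(\frac{\psi y^a}\gamma\Big).$$
Thus $U$ is a smooth function of $(1/s,y,\eta,\psi)$ and $V$ is a smooth function of $(1/s,y,\eta,\psi,\del_y\psi)$, for $1/s\in[0,1]$. These functions and their derivatives grow at most polynomially in $\eta$, locally uniformly in the other variables. Finally, let
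$$n=\int F\,d\eta,\qquad j^a=\int U^aF\,d\eta .$$

\begin{lemma}\label{lem:system}
The equations in \eqref{VKG} are equivalent to
\begin{align}
&\cT F:=\del_sF+s^{-2}U\cdot\del_yF-\big(s^{-1}\del_y\Psi+s^{-2}V\big)\cdot\del_\eta F=0,\label{vlasov}\\
&\psi_{ss}+\psi+s^{-2}L\psi=-s^{-1}\gamma^2n-s^{-2}\,y\cdot j.\label{kg}
\end{align}
The vector field $\cT$ is Hamiltonian, with Hamiltonian $h=m+s^{-1}\Psi$, and hence divergence free. Moreover,
\begin{equation}\label{continuity}
\del_sn=-s^{-2}\del_{y^a}j^a,\qquad\rho=s^{-2}\gamma^2n+s^{-3}\,y\cdot j .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the squares gives $s^{-2}g^{ab}\pi_a\pi_b=(\gamma v^0-y\cdot v)^2-1$, so that $m=\gamma v^0-y\cdot v$. For fixed $(s,y)$, the map $v\mapsto\pi$ is a diffeomorphism of $\R^2$. Its inverse and its Jacobian are given by
\begin{equation}\label{inverse}
v^0=\gamma\Big(m+\frac{y\cdot\pi}s\Big),\qquad v=\frac\pi s+v^0\frac y\gamma,\qquad \det\del_v\pi=s^2\Big(1-\frac{y\cdot\hat v}\gamma\Big)=\frac{s^2m}{\gamma v^0}.
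\end{equation}
The characteristics of the Vlasov equation are the integral curves of the kernel of $d\vartheta$, where $\vartheta=v\cdot dx-(v^0+\phi)\,dt$. Since $dx=y\,ds+s\,dy$ and $dt=\gamma\,ds+s\gamma^{-1}y\cdot dy$, we have
$$\vartheta=\eta\cdot dy-h\,ds .$$
Also $ds/dt=m/v^0>0$ along a characteristic. Parametrized by $s$, the characteristics therefore solve $\dot y=\del_\eta h$, $\dot\eta=-\del_yh$. This is \eqref{vlasov}. Integrating \eqref{vlasov} in $\eta$ gives the first identity in \eqref{continuity}.

By \eqref{inverse}, $dv=s^{-2}\gamma^2\big(1+\frac{y\cdot\pi}{sm}\big)d\eta$. As $y\cdot U=\gamma^2\,y\cdot\pi/m$, this gives the formula for $\rho$. Equation \eqref{kg} follows from it and from $s\Box\phi=\psi_{ss}+s^{-2}L\psi$.
\end{proof}

\subsection{Energy estimates}

We use the energies
$$e[u]=\big(\|u_s\|^2+\|u\|^2+s^{-2}\|\nabla u\|^2\big)^{1/2},\qquad e_k=e[P_k\psi].$$
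Note that $e_k\le e_{k+2}$. In the next lemma, the part $q$ of the source is not required to be integrable in time.

\begin{lemma}\label{lem:energy}
Let $u,q,r,r_0$ and the vector field $W$ be smooth and compactly supported in $[s_1,s_2]\times\R^2$, with
$$u_{ss}+u+s^{-2}Lu=-q-r,\qquad q_s=r_0+s^{-1}\dv W .$$
Then
$$e[u](s_2)\le e[u](s_1)+4\sup_{[s_1,s_2]}\|q\|+2\int_{s_1}^{s_2}\big(\|r\|+\|r_0\|+\|W\|\big)\,ds .$$
\end{lemma}

\begin{proof}
Multiplying the equation by $2u_s$, we obtain
$$\frac d{ds}\Big(e[u]^2+2\langle u,q\rangle\Big)=-2s^{-3}\|\nabla u\|^2-2\langle u_s,r\rangle+2\langle u,r_0\rangle-2\langle s^{-1}\nabla u,W\rangle .$$
Let $e^*$ be the supremum of $e[u]$ on $[s_1,s_2]$. Integration gives
$$(e^*)^2\le e[u](s_1)^2+4e^*\sup\|q\|+2e^*\int_{s_1}^{s_2}\big(\|r\|+\|r_0\|+\|W\|\big)\,ds .$$
Now divide by $e^*$ and use $e^*\ge e[u](s_1)$.
\end{proof}

\subsection{Commutators}

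We recall the Gagliardo--Nirenberg and Moser inequalities \cite[Chapter 13, \S3]{Ta}. Let $G_1,G_2$ be smooth and supported in a fixed compact subset of $\R^4$. If $l\ge1$, $|\alpha|+|\beta|\le l$ and $\theta=|\alpha|/l$, then
\begin{equation}\label{GN}
\|\del^\alpha G_1\,\del^\beta G_2\|_0\le C\|G_1\|_{L^\infty}^{1-\theta}\|G_1\|_l^{\theta}\,\|G_2\|_{L^\infty}^{\theta}\|G_2\|_l^{1-\theta}.
\end{equation}
Consequently, if $Q$ is a differential operator of order $k$ with smooth coefficients, then
\begin{equation}\label{commutator}
\|Q(G_1G_2)-G_1QG_2\|_0\le C\big(\|G_1\|_{C^1}\|G_2\|_{k-1}+\|G_1\|_k\|G_2\|_{L^\infty}\big).
\end{equation}
Finally, on a bounded domain, the $H^k$ norm of a smooth function of the independent variables and of $G$ is at most $C(1+\|G\|_{H^k})$, where $C$ depends on $\|G\|_{L^\infty}$.

\subsection{Decay estimates}

The first lemma is classical. It combines the energy inequality on hyperboloids with the Sobolev inequality
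$$\sup_{\cH_s}t|u|\le C\sum_{|I|\le2}\|Z^Iu\|_{L^2(\cH_s,dx)} .$$
See H\"ormander \cite[\S7.6]{Ho} and Ma \cite[\S2]{Ma}.

\begin{lemma}\label{lem:linear}
Let $u$ be smooth on $\{s\ge s_0\}$ and supported in $\Lambda$. Suppose that, for every $I$,
$$\int_{s_0}^\infty\|Z^I(\Box+1)u\|_{L^2(\cH_s,dx)}\,ds<\infty .$$
Then $t|Z^Iu|$ is bounded on $\{s\ge s_0\}$ for every $I$.
\end{lemma}

The second lemma shows that a field of any size which decays like $t^{-1}$ cannot drive particles to the light cone.

\begin{lemma}\label{lem:confine}
Let $(y(s),\eta(s))$, $1\le s_0\le s<S$, be a characteristic of $\cT$. Suppose that $|\eta(s_0)|_g\le M$, and that $\gamma(|\psi|+|\nabla\psi|_g)\le M$ along the characteristic. Then
$$|\eta|_g\le C(M)\log(2s),\qquad|\dot y|_g\le C(M)\,s^{-2}\log(2s).$$
\end{lemma}

\begin{proof}
All lengths are taken with respect to $g$. Let $\omega=\psi\,d\gamma$, so that $\pi=\eta+\omega$. Since $|d\gamma|\le\gamma$ and $\nabla^2\gamma=\gamma g$, we have $|\omega|+|\nabla\omega|+|\nabla\Psi|\le CM$.

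Let $X$ be the Hamiltonian vector field of $\frac12|\eta|^2$, that is, the generator of the geodesic flow. By antisymmetry of the Poisson bracket, $\frac d{ds}\frac12|\eta|^2=-Xh$. Now
$$X|\eta|^2=0,\qquad |Xg(\eta,\omega)|\le|\eta|^2|\nabla\omega|,\qquad\big|X|\omega|^2\big|\le2|\eta||\omega||\nabla\omega|,\qquad|X\Psi|\le|\eta||\nabla\Psi| .$$
Since $m^2=1+s^{-2}|\eta+\omega|^2$ and $m\ge1$, it follows that
$$\frac d{ds}|\eta|\le C(M)\big(s^{-1}+s^{-2}|\eta|\big).$$
Gronwall's lemma gives the first bound. The second follows from $|\dot y|=s^{-2}|\pi|/m$.
\end{proof}

\section{Main result}\label{sec:main}

We call a solution of \eqref{VKG} \emph{dispersive} if it exists for all $t\ge t_0$ and
\begin{equation}\label{dispersive}
\sup_{t\ge t_0,\ x\in\R^2}\ \sum_{|I|\le4}t\,|Z^I\phi(t,x)|<\infty .
\end{equation}
No smallness is required of the supremum or of $f$.

\begin{theorem}\label{thm:main}
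Let $(f,\phi)$ be a dispersive solution of \eqref{VKG} with $d=2$.
\begin{enumerate}
\item[(i)] \emph{Decay.} The support of $f$ in $v$ is uniformly bounded. For every $I$,
$$|Z^I\phi|\le C_It^{-1},\qquad|Z^I\rho|\le C_It^{-2}.$$
\item[(ii)] \emph{Scattering.} There is a solution $\phi_\infty$ of $\Box\phi_\infty+\phi_\infty=0$ such that, for every $l\ge0$,
$$\|(\phi-\phi_\infty)(t)\|_{H^{l+1}}+\|\del_t(\phi-\phi_\infty)(t)\|_{H^l}\le C_lt^{-1}.$$
There are also $f_\infty\in C_c^\infty(\R^4)$ and $w_\infty\in C^\infty(\R^2;\mathbb C)$ with the following property. Set
$$\Theta(t,x,v)=\Re\big(w_\infty(v)\,e^{-i(t/v^0-v\cdot x)}\big).$$
Then, as $t\to\infty$,
\begin{align}
t\,\phi(t,x+t\hat v)&=v^0\,\Theta+O(t^{-1})&&\text{locally uniformly in }(x,v),\label{asymphi}\\
f(t,x+t\hat v,v)&=f_\infty\big(x+\hat v\,\Theta,\,v\big)+O(t^{-1})&&\text{uniformly in }(x,v).\label{asymf}
\end{align}
\item[(iii)] \emph{Stability.} Suppose that $f_0$ is supported in $\{|v|\le v_*\}$. There are an integer $l$ and a number $\varepsilon>0$ with the following property. All smooth data which are supported in $\{|x|\le t_0-1,\ |v|\le v_*\}$, and are within distance $\varepsilon$ of $(f_0,\phi_0,\phi_1)$ in $C^l$, generate dispersive solutions.
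\end{enumerate}
\end{theorem}

The second theorem provides dispersive solutions. Part (a) contains the nonlinear stability of the vacuum.

\begin{theorem}\label{thm:exist}
\begin{enumerate}
\item[(a)] Let $\phi_0,\phi_1$ be arbitrary smooth functions supported in $\{|x|\le t_0-1\}$, and let $v_*>0$. There are $l$ and $\varepsilon>0$ such that the solution of \eqref{VKG} is global and dispersive for every smooth $f_0$ supported in $\{|x|\le t_0-1,\ |v|\le v_*\}$ with $\|f_0\|_{C^l}\le\varepsilon$.
\item[(b)] Let $0\le f^\sharp\in C_c^\infty(\R^4)$, $w^\sharp\in C_c^\infty(\R^2;\mathbb C)$ and $\varepsilon>0$. For some $t_0$ there is a dispersive solution with $f\ge0$ such that $\|f_\infty-f^\sharp\|_{L^\infty}\le\varepsilon$, and $|w_\infty(v)-w^\sharp(v)|\le\varepsilon$ for $|v|\le1/\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
Linear scattering fails for $f$. Fix $v\ne0$ with $w_\infty(v)\ne0$ and $f_\infty(\cdot,v)\not\equiv0$, as is possible by Theorem \ref{thm:exist}(b). Suppose that $f(t,x+t\hat v,v)$ had a limit for every $x$. By \eqref{asymf}, each function $\tau\mapsto f_\infty(x+\tau\hat v,v)$ would be constant for $|\tau|\le|w_\infty(v)|$. Then $f_\infty(\cdot,v)$ would be constant on all lines parallel to $v$, which contradicts its compact support. Note that $\Theta$ is bounded, so no logarithmic correction occurs.
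\end{remark}

\begin{remark}
In Theorem \ref{thm:main}(iii), the number $l$ depends on the size of the solution. We do not claim that all large solutions are dispersive. Data without compact support and the case $d=1$ are not treated here.
\end{remark}

\section{Proof of main result}\label{sec:proof}

\subsection{Structure of the proof}

In Part one we assume a low order bound on the field, and deduce pointwise bounds on $F$. Parts two and three contain the high order estimates for $F$ and for $\psi$. In Part four we combine them to get uniform bounds, and in Part five we derive the asymptotics. The last part recovers the assumption by a bootstrap argument.

\subsection{Part one -- The a priori assumption}

Fix $R,M\ge2$, and set
$$\cB=\{|y|\le R+1\},\qquad w=e^{is}(\psi+i\psi_s).$$
Let $(F,\psi)$ solve \eqref{vlasov}--\eqref{kg} for $s_0\le s<S$, where $1\le s_0<S\le\infty$, and be supported in $\Lambda$. In Parts one to five we assume:
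\begin{enumerate}
\item[(A1)] $F(s_0)$ is supported in $\{|\eta|\le M\}$, and $\|F(s_0)\|_{C^1}\le M$.
\item[(A2)] For $s_0\le s<S$, $F(s)$ is supported in $\{|y|\le R\}$, and $\|w(s)\|_{C^3(\cB)}\le M$.
\end{enumerate}
In particular, $\psi$ and $\psi_s$ are bounded by $M$ in $C^3(\cB)$.

It is essential to distinguish two kinds of constants. The letter $K$ denotes constants which depend \emph{only on $R$ and $M$}. The letter $C$ denotes constants which may also depend on the order $k$ of differentiation. Neither depends on $s_0$ or $S$.

\begin{lemma}\label{lem:low}
The function $F(s)$ is supported in $\{|\eta|\le K\}$, and
$$|F|+|\del_\eta F|\le K,\qquad|\del_yF|\le Ks^{1/4}.$$
\end{lemma}

\begin{proof}
We have $|F|\le M$, since $F$ is constant along characteristics. By Lemma \ref{lem:confine}, $|\eta|\le K\log(2s)$ on the support of $F$. There, $U$, $V$ and their first derivatives in $(y,\eta)$ are bounded by $K$ times a fixed power of $\log(2s)$, hence by $Ks^{1/4}$. Differentiating \eqref{vlasov}, we get
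$$|\cT\del_\eta F|\le Ks^{-7/4}|\del_{y,\eta}F|,\qquad|\cT\del_yF|\le Ks^{-1}|\del_\eta F|+Ks^{-7/4}|\del_{y,\eta}F| .$$
Along a characteristic, $G=|\del_\eta F|+s^{-1/4}|\del_yF|$ therefore satisfies $\dot G\le Ks^{-5/4}G$. Hence $G\le K$.

It remains to remove the logarithm from the bound on $\eta$. The estimates just proved give $\|n\|_{C^1}+\|j\|_{C^1}\le Ks^{1/2}$. By \eqref{kg} and (A2), it follows that $\|\Psi_{ss}+\Psi\|_{C^1(\cB)}\le Ks^{-1/2}$. Along a characteristic in the support of $F$,
$$\frac d{ds}\big(\eta-s^{-1}\del_y\Psi_s\big)=-s^{-1}\del_y(\Psi+\Psi_{ss})-s^{-2}V+s^{-2}\del_y\Psi_s-s^{-3}(U\cdot\del_y)\del_y\Psi_s .$$
The right side is bounded by $Ks^{-3/2}$. Hence $|\eta|\le K$.
\end{proof}

The support of $F$ now lies in a compact set which depends only on $R$ and $M$. Let $\chi(y,\eta)$ be a cutoff function, equal to $1$ near this set and supported in $\{|y|<R+1\}$. The Moser inequality and \eqref{elliptic} give, for even $k$,
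\begin{equation}\label{UV}
\|\chi U\|_{C^1}+\|\chi V\|_{C^1}\le K,\qquad\|\chi U\|_k\le C(1+\|P_k\psi\|),\qquad\|\chi V\|_k\le C\big(1+\|\psi\|_{H^{k+1}(\cB)}\big).
\end{equation}
Since $\|F\|_0\le K$, interpolation gives
\begin{equation}\label{interp}
\|F\|_{k-1}\le C\|F\|_k^{1-1/k}.
\end{equation}

\subsection{Part two -- $L^2$ estimates of the distribution function}

For even $k\ge4$, and a parameter $\lambda\ge1$, let
$$\cA_k=\|P_kF\|_0+\sum_{|\alpha|+|\beta|=k,\ \beta\ne0}\lambda^{|\beta|}\|\del_y^\alpha\del_\eta^\beta F\|_0 .$$
Applying \eqref{elliptic} for each $\eta$, we see that $\|F\|_k\le C\cA_k$, with $C$ independent of $\lambda$. Once $\lambda$ is fixed, the two norms are equivalent.

\begin{lemma}\label{lem:F}
There is a choice of $\lambda=\lambda(k,R,M)$ for which, at almost every $s$,
\begin{equation}\label{Fineq}
\frac{d\cA_k}{ds}\le\Big(\frac1{4s}+\frac C{s^2}\Big)\cA_k+\frac Cs\big(1+\|P_k\psi\|\big)+\Big(\frac Ks+\frac C{s^{7/4}}\Big)\|\nabla P_k\psi\| .
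\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be either $P_k$ or one of the operators $\del_y^\alpha\del_\eta^\beta$ in the definition of $\cA_k$. In the first case we put $\beta=0$. Since $\cT$ is divergence free, $\frac d{ds}\|QF\|_0\le\|[Q,\cT]F\|_0$. We estimate the two parts of this commutator. Write $p=\|\psi\|_{H^{k+1}(\cB)}$.

\emph{The terms containing $U$ and $V$.} The operator $[Q,\del_y]$ has order at most $k$, and $[Q,\del_\eta]=0$. By \eqref{commutator}, \eqref{UV} and Lemma \ref{lem:low},
\begin{equation}\label{c1}
s^{-2}\big\|[Q,\,U\cdot\del_y-V\cdot\del_\eta]F\big\|_0\le Cs^{-2}\|F\|_k+Cs^{-7/4}(1+p).
\end{equation}

\emph{The term $s^{-1}[Q,\del_y\Psi\cdot\del_\eta]F$.} Leibniz' rule splits $[Q,\del_y\Psi\cdot\del_\eta]F$ into terms of three types.

The first type occurs only for $Q=P_k$. It is the single term $(P_k\del_y\Psi)\cdot\del_\eta F$. Now $P_k\del_y(\gamma\psi)-\gamma\del_yP_k\psi$ involves at most $k$ derivatives of $\psi$. By Lemma \ref{lem:low} and \eqref{elliptic},
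\begin{equation}\label{c2}
\|(P_k\del_y\Psi)\cdot\del_\eta F\|_0\le K\|\nabla P_k\psi\|+C\|P_k\psi\| .
\end{equation}
The first constant does not depend on $k$. It comes only from $\sup|\del_\eta F|$, from the size of the support, and from comparing $g$ with the Euclidean metric on $\cB$.

Up to bounded coefficients, all other terms have the form
$$T=\del_y^{\alpha'}\del_y\Psi\cdot\del^\mu\del_\eta F,\qquad|\alpha'|\le k-1,\quad|\mu|\le k-1,\quad|\alpha'|+|\mu|\le k,$$
where $\del^\mu$ contains exactly $|\beta|$ derivatives in $\eta$.

The second type consists of those $T$ with $|\mu|=k-1$. Then $|\alpha'|\le1$, so the first factor is bounded. The second factor has order $k$ and contains $|\beta|+1$ derivatives in $\eta$. Hence
\begin{equation}\label{c3}
\lambda^{|\beta|}\|T\|_0\le K\lambda^{-1}\cA_k .
\end{equation}

The third type consists of those $T$ with $|\mu|\le k-2$. If $|\alpha'|\le2$, then $\|T\|_0\le K\|F\|_{k-1}$. If $|\alpha'|\ge3$, apply \eqref{GN} with $l=k-2$ to the bounded functions $G_1=\chi\del_y^3\Psi$ and $G_2=\del_\eta F$. This gives
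$$\|T\|_0\le Cp^{\theta}\|F\|_{k-1}^{1-\theta},\qquad\theta=\frac{|\alpha'|-2}{k-2}<1 .$$
In both cases, \eqref{interp} shows that $\|T\|_0\le C(1+p+\|F\|_k)^\kappa$ for some $\kappa=\kappa(k)<1$. Thus, for each $\delta>0$,
\begin{equation}\label{c4}
\|T\|_0\le\delta\,(p+\|F\|_k)+C_\delta .
\end{equation}

We first choose $\lambda$ so large that the terms \eqref{c3} contribute at most $\cA_k/(8s)$ to $d\cA_k/ds$. By \eqref{elliptic}, $p\le C(\|P_k\psi\|+\|\nabla P_k\psi\|)$. So we can next choose $\delta$ so small that the terms \eqref{c4}, with their weights $\lambda^{|\beta|}$, contribute at most
$$s^{-1}\big(\tfrac18\cA_k+\|P_k\psi\|+\|\nabla P_k\psi\|+C\big).$$
Adding \eqref{c1} and \eqref{c2}, we obtain \eqref{Fineq}.
\end{proof}

From now on $\lambda$ is fixed as in Lemma \ref{lem:F}.

\subsection{Part three -- Energy estimates of the field}

\begin{lemma}\label{lem:psi}
For even $k\ge4$ and $s_0\le s_1\le s<S$,
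\begin{equation}\label{Eineq}
e_k(s)\le e_k(s_1)+C+K\sup_{s_1\le\sigma\le s}\frac{\cA_k(\sigma)}\sigma+\int_{s_1}^s\Big[\Big(\frac K{\sigma^2}+\frac C{\sigma^3}\Big)\cA_k+\frac C{\sigma^2}\,e_k\Big]d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:energy} with
$$u=P_k\psi,\qquad q=s^{-1}P_k(\gamma^2n),\qquad r=s^{-2}P_k(y\cdot j),\qquad W^a=-s^{-2}\gamma^2P_kj^a .$$
By \eqref{continuity}, $q_s=-s^{-1}q-s^{-3}P_k(\gamma^2\del_{y^a}j^a)$. The terms of order $k+1$ in $j$ are the same in $q_s$ and in $s^{-1}\dv W$. Therefore $q_s=r_0+s^{-1}\dv W$, where
$$\|r_0\|\le s^{-1}\|q\|+Cs^{-3}\|j\|_{H^k}.$$

Recall that $F$ has bounded support in $\eta$. Using \eqref{commutator} and \eqref{UV} under the integrals which define $n$ and $j$, we find
\begin{align*}
\|P_k(\gamma^2n)\|&\le K\|P_kF\|_0+C\|F\|_{k-1},\\
\|P_k(y\cdot j)\|+s^2\|W\|&\le K\|P_kF\|_0+C\big(\|F\|_{k-1}+1+e_k\big),\\
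\|j\|_{H^k}&\le C(\cA_k+1+e_k).
\end{align*}
In the first two lines, $K$ comes only from the supremum of the undifferentiated coefficients and from the size of the support. By \eqref{interp} and Young's inequality, each term $C\|F\|_{k-1}$ is at most $\cA_k+C$, with a new $C$. Thus
$$\|q\|\le\frac{K\cA_k+C}s,\qquad\|r\|+\|r_0\|+\|W\|\le\Big(\frac K{s^2}+\frac C{s^3}\Big)\cA_k+\frac C{s^2}(1+e_k).$$
Lemma \ref{lem:energy} now gives \eqref{Eineq}.
\end{proof}

\subsection{Part four -- Polynomial growth and uniform bounds}

Let $D_k=\|F(s_0)\|_k+e_k(s_0)$. In this part, $C$ may also depend on an upper bound for the quantity $D_k$ that is mentioned. It is still independent of $s_0$ and $S$.

\begin{lemma}\label{lem:growth}
There is a positive half-integer $\nu\in\frac12+\mathbb Z$, depending only on $R$ and $M$, such that for every even $k\ge4$,
$$\cA_k(s)\le Cs^{\nu+1},\qquad e_k(s)\le Cs^\nu,\qquad C=C(k,R,M,D_k).$$
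\end{lemma}

\begin{proof}
We omit the index $k$. In \eqref{Fineq} we use $\|P_k\psi\|\le e$ and $\|\nabla P_k\psi\|\le se$. Choose $s_*=s_*(k,R,M)\ge1$ such that $Cs_*^{-3/4}\le1$ for the constants $C$ in \eqref{Fineq} and \eqref{Eineq}.

For $s_0\le s\le s_*$, these two inequalities imply
$$\cA(s)+e(s)\le C+C\int_{s_0}^s(\cA+e)\,d\sigma ,$$
so that $\cA+e\le C$ there. Let $s_1=\max(s_0,s_*)$. If $s_1\ge S$ we are done. Otherwise, for $s\ge s_1$ and a suitable $K\ge1$,
$$\frac{d\cA}{ds}\le\frac{2\cA}s+Ke+1,\qquad e(s)\le C+K\sup_{s_1\le\sigma\le s}\frac{\cA}\sigma+\int_{s_1}^s\Big(\frac{K\cA}{\sigma^2}+\frac e\sigma\Big)d\sigma .$$
Let $\nu\ge2$ and $s_2<S$. Denote by $X$ and $Y$ the suprema of $s^{-\nu-1}\cA$ and $s^{-\nu}e$ on $[s_1,s_2]$. Then
$$X\le C+\frac{2X+KY}{\nu+1},\qquad Y\le C+KX+\frac{KX+Y}\nu .$$
The second inequality gives $Y\le C+4KX$. Substituting in the first, we get
$$X\le C+\frac{2+4K^2}{\nu+1}\,X .$$
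Fix a half-integer $\nu\ge8K^2+3$. This choice does not depend on $k$, and it gives $X+Y\le C$.
\end{proof}

\begin{proposition}\label{prop:uniform}
For every even $k\ge4$,
$$e_k(s)\le C,\qquad\|F(s)\|_k\le Cs^{1/4},\qquad C=C(k,R,M,D_{k+2\nu+3}).$$
\end{proposition}

\begin{proof}
Suppose that $e_{l+2}\le Cs^\mu$, where $l\ge4$ is even and $\mu$ is a positive half-integer. Since $\|P_l\psi\|+\|\nabla P_l\psi\|\le2e_{l+2}$, inequality \eqref{Fineq} gives
\begin{equation}\label{descent}
\frac{d\cA_l}{ds}\le\Big(\frac1{4s}+\frac C{s^2}\Big)\cA_l+Cs^{\mu-1}.
\end{equation}
As $\mu>\frac14$, it follows that $\cA_l\le Cs^\mu$. As $\mu\ne1$, inequality \eqref{Eineq} and Gronwall's lemma then give
$$e_l\le Cs^{\max(\mu-1,0)}.$$
Start from the bound $e_{k+2\nu+3}\le Cs^\nu$ of Lemma \ref{lem:growth}, and apply this step $\nu+\frac12$ times. We obtain $e_k\le e_{k+2}\le C$. Now \eqref{descent} holds with $l=k$ and $\mu=0$, and it yields $\cA_k\le Cs^{1/4}$.
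\end{proof}

\subsection{Part five -- Asymptotics}

Put $N=2\nu+11$. This even integer depends only on $R$ and $M$.

\begin{lemma}\label{lem:converge}
For $s_0\le T\le s<S$,
\begin{equation}\label{cauchy}
\|w(s)-w(T)\|_{C^3(\cB)}+\|F(s)-F(T)\|_{L^\infty}\le C(R,M,D_N)\,T^{-1/2}.
\end{equation}
If $S=\infty$, there are smooth functions $w_\infty$ on $\cB$ and $F_\infty\in C_c^\infty(\R^4)$ such that, for every $l$,
\begin{equation}\label{limit}
\|w(s)-w_\infty\|_{C^l(\cB)}+\|F(s)-F_\infty\|_{C^l}\le C_ls^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $w_s=ie^{is}(\psi_{ss}+\psi)$. Equations \eqref{kg} and \eqref{continuity} therefore give
\begin{equation}\label{nf1}
\del_s\big(w+s^{-1}e^{is}\gamma^2n\big)=-s^{-2}e^{is}\big(iL\psi+i\,y\cdot j+\gamma^2n+s^{-1}\gamma^2\del_{y^a}j^a\big).
\end{equation}
Similarly, \eqref{vlasov} gives
\begin{equation}\label{nf2}
\begin{aligned}
\del_s\big(F+s^{-1}\del_y\Psi_s\cdot\del_\eta F\big)={}&s^{-1}\del_y(\Psi+\Psi_{ss})\cdot\del_\eta F+s^{-1}\del_y\Psi_s\cdot\del_\eta\del_sF\\
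&-s^{-2}\big(U\cdot\del_yF-V\cdot\del_\eta F+\del_y\Psi_s\cdot\del_\eta F\big).
\end{aligned}
\end{equation}
Apply Proposition \ref{prop:uniform} with $k=8$. By the Sobolev embedding, $\psi$ and $\psi_s$ are bounded in $C^6(\cB)$, and $F$, $n$, $j$ are $O(s^{1/4})$ in $C^5$. By \eqref{vlasov} and \eqref{kg}, $\del_sF$ and $\Psi+\Psi_{ss}$ are $O(s^{-3/4})$ in $C^1$. So the right side of \eqref{nf1} is $O(s^{-7/4})$ in $C^3(\cB)$, and that of \eqref{nf2} is $O(s^{-3/2})$ in $L^\infty$. The correctors on the left sides are $O(s^{-3/4})$ in the same norms. This proves \eqref{cauchy}.

Now let $S=\infty$. Since the solution is smooth, Proposition \ref{prop:uniform} applies for every $k$, and the estimates above hold in every $C^l$. In particular, $F$ is bounded in every $C^l$. With this improvement, the right sides of \eqref{nf1} and \eqref{nf2} are $O(s^{-2})$, and the correctors are $O(s^{-1})$. This proves \eqref{limit}.
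\end{proof}

\begin{proposition}\label{prop:asym}
Suppose that $S=\infty$. Then the conclusions (i) and (ii) of Theorem \ref{thm:main} hold in the region $\{s\ge s_0\}$. Here $w_\infty$ is the limit of $w$, and $f_\infty(x,v)=F_\infty(v,-x)$.
\end{proposition}

\begin{proof}
On the support of $F$, the quantities $y$, $\eta$ and $\psi$ are bounded. Hence so are $\pi$ and, by \eqref{inverse}, $v$.

By Lemma \ref{lem:converge}, all derivatives of $\psi$, $\psi_s$ and $F$ in $(y,\eta)$ are bounded over $\cB$. By induction using \eqref{vlasov} and \eqref{kg}, the same is true for all derivatives in $(s,y,\eta)$. It follows from \eqref{continuity} that $\rho=O(s^{-2})$ and $\del_s\rho=O(s^{-3})$, together with all their derivatives in $(s,y)$. By \eqref{fields},
$$|Z^I\rho|\le C_Is^{-2},\qquad|Z^I\Box\rho|\le C_Is^{-3}\qquad\text{for every }I .$$
These functions are supported in $\{|y|\le R\}$, where $s$ and $t$ are comparable. Thus $Z^I\Box\rho$ is $O(s^{-2})$ in $L^2(\cH_s,dx)$. Since
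$$(\Box+1)(\phi+\rho)=\Box\rho,$$
Lemma \ref{lem:linear} gives $|Z^I\phi|\le C_It^{-1}$. This proves (i).

For large $t$ we also have $\|\Box\rho(t)\|_{H^l}\le C_lt^{-2}$ and $\|\rho(t)\|_{H^{l+1}}+\|\del_t\rho(t)\|_{H^l}\le C_lt^{-1}$. Duhamel's formula for $\phi+\rho$ yields $\phi_\infty$, with the stated rate.

By (i), assumption (A2) remains valid for every larger $R$, with a larger $M$ (see the first paragraph of the proof of Theorem \ref{thm:main} below). So $w_\infty$ is defined on all of $\R^2$, and \eqref{limit} holds on every ball.

Let $(x,v)$ range over a compact set, and consider the point $(t,x+t\hat v,v)$. Its coordinates satisfy
$$s=\frac t{v^0}-v\cdot x+O(t^{-1}),\qquad y=v+O(t^{-1}),\qquad\frac y\gamma=\hat v+\frac xt,\qquad\pi=-\frac{sv^0}t\,x .$$
Hence $\psi=\Re(e^{-is}w)=\Theta+O(t^{-1})$. Since $t\phi=\gamma\psi$, this is \eqref{asymphi}. Moreover,
$$\eta=\pi-\psi y/\gamma=-x-\hat v\,\Theta+O(t^{-1}).$$
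Together with \eqref{limit}, this gives \eqref{asymf} on compact sets.

Finally, if $f(t,x+t\hat v,v)\ne0$, then $v$ and $x=-t\pi/(sv^0)$ are bounded. The function $f_\infty(x+\hat v\Theta,v)$ is also supported in a fixed compact set. So \eqref{asymf} holds uniformly.
\end{proof}

\subsection{Last part -- Bootstrap argument}

\begin{proposition}\label{prop:boot}
Given $R,M\ge2$ and $D>0$, there is $T_*=T_*(R,M,D)$ with the following property. Let $T\ge T_*$ and $1\le s_0\le T$. Let $(F,\psi)$ be a solution for $s_0\le s\le T$, supported in $\Lambda$; if $s_0=T$, this just means a set of data. Assume (A1), $D_N\le D$, and
\begin{equation}\label{strict}
\operatorname{supp}F(s)\subset\{|y|\le R-1\},\qquad\|w(s)\|_{C^3(\cB)}\le M-1\qquad\text{for }s_0\le s\le T .
\end{equation}
Then the solution extends to all $s\ge s_0$, and it satisfies (A2) with $S=\infty$.
\end{proposition}

\begin{proof}
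Let $[s_0,S)$ be the largest interval on which the solution exists and satisfies (A2). By Lemma \ref{lem:local}(b) and continuity, $S>T$. For $T\le s<S$, estimate \eqref{cauchy} gives
$$\|w(s)\|_{C^3(\cB)}\le M-1+C(R,M,D)\,T^{-1/2}.$$
By Lemma \ref{lem:low}, $|\dot y|=s^{-2}|U|\le Ks^{-2}$ on the support of $F$. So $F(s)$ is supported in $\{|y|\le R-1+K/T\}$. Choose $T_*$ so that both error terms are at most $\frac12$.

Suppose that $S<\infty$. By Lemma \ref{lem:low} and Proposition \ref{prop:uniform}, the support of $F$ and the norm $\|F\|_8+e_8$ stay bounded up to $S$. By Lemma \ref{lem:local}(b), the solution extends beyond $S$. By continuity, (A2) holds on a longer interval. This contradicts the definition of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $s_0=t_0$, so that $\cH_{s_0}\subset\{t\ge t_0\}$. We first translate \eqref{dispersive}. It says that $\gamma|\Omega^I\psi|$ is bounded for $|I|\le4$. Since $|\nabla\psi|_g^2\le\sum_a|\Omega_a\psi|^2$, the function $\gamma(|\psi|+|\nabla\psi|_g)$ is bounded. Next, $\psi_s=\phi+(t\del_t+x\cdot\del_x)\phi$, and $t\del_t+x\cdot\del_x$ commutes with $\Omega_a$. So $\Omega^I\psi_s$ is bounded for $|I|\le3$. By \eqref{fields}, $w$ is bounded in $C^3$ of each ball, uniformly in $s$.

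Consider all characteristics issued at time $t_0$ from the compact set
$$\mathcal K=\{|x|\le t_0-1,\ |v|\le v_*\}.$$
They meet $\cH_{s_0}$ in a compact set. By Lemma \ref{lem:confine}, they remain in $\{|y|\le R-2\}$ for $s\ge s_0$, for some $R$. Now choose $M$ so that these characteristics satisfy $|\eta(s_0)|\le M-1$, and so that
$$\|F(s_0)\|_{C^1}\le M-1,\qquad\sup_{s\ge s_0}\|w(s)\|_{C^3(\cB)}\le M-2 .$$
Then (A1) and (A2) hold with $S=\infty$. Since $\Lambda\cap\{s\le s_0\}$ is compact, (i) and (ii) follow from Proposition \ref{prop:asym}.

To prove (iii), let $N=N(R,M)$ be as in Part five. Put $D=D_N+1$, where $D_N$ is computed for the given solution, and put $T=\max(s_0,T_*(R,M,D))$. Choose $t_1$ so that $\Lambda\cap\{s\le T+1\}\subset\{t\le t_1\}$.

By Lemma \ref{lem:local}(a), data with the stated supports which are close enough in $C^{N+5}$ generate a solution on $[t_0,t_1]$. This solution is as close as we wish to $(f,\phi)$ in $C^{N+1}$. Its characteristics issued from $\mathcal K$ are then uniformly close to those of $\phi$ up to time $t_1$. So the perturbed solution satisfies (A1), $D_N\le D$ and \eqref{strict}.

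By Proposition \ref{prop:boot}, it extends to all $s\ge s_0$ and satisfies (A2). The extension agrees with the original solution for $s_0\le s\le T+1$ by uniqueness. Together they form a smooth solution on $\{t\ge t_0\}$, which is dispersive by Proposition \ref{prop:asym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(a) The solution with data $(0,\phi_0,\phi_1)$ is a free Klein--Gordon field. It is dispersive by Lemma \ref{lem:linear}. Apply Theorem \ref{thm:main}(iii) to it.

(b) For large $T$, prescribe on $\cH_T$ the data
$$F(T,y,\eta)=f^\sharp(-\eta,y),\qquad w(T,y)=w^\sharp(y).$$
They are supported in $\Lambda$, because $t-|x|=T(\gamma-|y|)$ on $\cH_T$. We can choose $R\ge1/\varepsilon$, then $M$, and then $D$, all independent of $T$, so that the hypotheses of Proposition \ref{prop:boot} hold with $s_0=T$.

For $T\ge T_*$ we obtain a solution on $\{s\ge T\}$, with $f\ge0$, which satisfies (A2). Take $t_0=T^2$. Then $\Lambda\cap\{t\ge t_0\}\subset\{s>T\}$, so extension by zero gives a solution of \eqref{VKG} for $t\ge t_0$. It is dispersive by Proposition \ref{prop:asym}. By \eqref{cauchy},
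$$\|f_\infty-f^\sharp\|_{L^\infty}+\|w_\infty-w^\sharp\|_{L^\infty(\cB)}\le C(R,M,D)\,T^{-1/2},$$
and this is at most $\varepsilon$ when $T$ is large.
\end{proof}

\appendix
\section{Local existence}

The following facts are standard consequences of the energy method. We recall the argument in order to show that no derivative is lost.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] Data in $C_c^\infty$ generate a unique smooth local solution of \eqref{VKG}. Suppose that it exists on $[t_0,t_1]$, and let $l\ge1$. Smooth data which are supported in a fixed compact set, and are sufficiently close in $C^{l+4}$, generate solutions on $[t_0,t_1]$. These converge to the given solution in $C^l$ as the data converge in $C^{l+4}$.
\item[(b)] Data $(F,\psi,\psi_s)\in C_c^\infty$ at $s=s_0\ge1$ generate a unique smooth local solution of \eqref{vlasov}--\eqref{kg}. It can be continued as long as the support of $F$ and the norm $\|F\|_8+e_8$ remain bounded.
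\end{enumerate}
In both cases, if the data are supported in $\Lambda$, then so is the solution.
\end{lemma}

\begin{proof}
For (a), let $k\ge4$ and use the norm of $(f,\phi,\del_t\phi)$ in $H^k\times H^{k+1}\times H^k$. Given one iterate, define the next by solving the linear transport equation with the given force, and the linear Klein--Gordon equation with the given density.

The support in $v$ grows at a rate at most $\|\del_x\phi\|_{L^\infty}$. While it is bounded, $\|\rho\|_{H^k}\le C\|f\|_{H^k}$. By \eqref{commutator}, the $H^k$ estimate for the transport equation requires only $\del_x\phi\in H^k$. The Klein--Gordon energy estimate provides this from $\rho\in H^k$. So the iterates are bounded on a short interval. They converge in $L^2\times H^1\times L^2$, and the same estimate in that norm gives uniqueness. The estimates are linear in the highest norm, so higher regularity persists as long as the support and the norm of order $k$ remain bounded.

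For the stability statement, let $\delta(t)$ be the norm of order $k=l+3$ of the difference of the two solutions. The difference of the distribution functions is transported by the perturbed field. Its source is the difference of the forces times $\del_vf$, where $f$ is the fixed smooth solution. Hence $\delta'\le C\delta$ as long as $\delta\le1$, and Gronwall's lemma applies on $[t_0,t_1]$. The Sobolev embedding and the equations convert this into convergence in $C^l$, in all variables.

For (b), use the same iteration with the norm $\|F\|_k+e_k$, for even $k\ge8$. On bounded intervals of $s$, the energy $e_k$ controls $\psi$ in $H^{k+1}_{\rm loc}$, by \eqref{elliptic}. The coefficients of $\cT$ contain at most one derivative of $\psi$, and the right side of \eqref{kg} contains no derivative of $\psi$ or $F$. So the estimates close in the same way.

The last assertion holds because particles move with speed less than one, and the field propagates with speed at most one.
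\end{proof}

\end{document}
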